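# The sharp splitting theorem for smooth Fano polytopes with many vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assarf and Nill proved that a smooth Fano $d$-polytope with $3d-k$ vertices has a hexagon as a direct summand if $d\ge 15k^2+37k+2$. We show that $d>3k$ suffices, which is optimal, and we determine the extremal case. This proves a conjecture of Assarf, Joswig and Paffenholz and its refinement by Assarf and Nill. Both follow from a stronger result: with exactly two exceptions, a toric Fano $d$-fold that is not a product has Picard number at most $3d/2$.

## 1. Introduction

Let $N\cong\mathbb Z^d$. A *smooth Fano polytope* is a $d$-dimensional lattice polytope $P\subset N_{\mathbb R}$ with $0$ in its interior, such that the vertices of each facet form a basis of $N$. These polytopes correspond to toric Fano manifolds. If $V$ is the vertex set of $P$, the Picard number is $\rho=|V|-d$.

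The direct sum $P\oplus Q=\operatorname{conv}(P\times 0\,\cup\,0\times Q)$ corresponds to the product of manifolds. A smooth Fano polytope of positive dimension is *indecomposable* if it is not a direct sum of two of lower dimension. A point counts as the empty sum, and $\cong$ denotes lattice equivalence. Put

$$I=[-1,1],\qquad P_5=\operatorname{conv}(\pm e_1,\pm e_2,e_1+e_2),$$
$$P_6=\operatorname{conv}(\pm e_1,\pm e_2,\pm(e_1+e_2)),\qquad B=\operatorname{conv}(P_6,\ e_3,\ e_1-e_3).$$

The hexagon $P_6$ corresponds to the del Pezzo surface $S_3$ of degree six. The 3-polytope $B$ has eight vertices and corresponds to a nontrivial $S_3$-bundle over $\mathbb P^1$.

### Previous results

Casagrande [4] proved that $|V|\le 3d$, with equality only for sums of hexagons. Write $|V|=3d-k$. The case $k=1$ was classified by Øbro [9], and the case $k=2$ by Assarf, Joswig and Paffenholz [1]. The latter conjectured that $P$ has a summand $P_6$ whenever $d>3k$ [1, Conjecture 9].

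Assarf and Nill [2, Theorem 5] proved this for $d\ge15k^2+37k+2$, obtaining $\lfloor(d-15k^2-37k)/2\rfloor$ such summands. They also conjectured that $B^{\oplus k}$ is the only polytope with $d=3k$ and no summand $P_6$ [2, Conjecture 11].

To my knowledge, their quadratic bound is the best one previously known. For indecomposable polytopes it gives $\rho\le 2d-\sqrt{d/15}+O(1)$. In a different direction, He and Nill [7] recently extended the bound $\rho\le2d$ to all Gorenstein toric Fano varieties.

### New results

**Theorem A.** *An indecomposable smooth Fano $d$-polytope other than $P_6$ and $B$ has at most $5d/2$ vertices. Equivalently, $\rho\le 3d/2$.*

**Theorem B.** *Let $P$ be a smooth Fano $d$-polytope with $3d-k$ vertices. Then*
$$P\cong P_6^{\oplus a}\oplus B^{\oplus b}\oplus Q,$$
*where $0\le b\le k$ and $Q$ is a smooth Fano polytope with $\dim Q\le 2(k-b)$.*

The bound is attained for all $a$, $b$ and $k$, by $Q=P_5^{\oplus(k-b)}$.

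**Corollary C.** *Let $P$ be a smooth Fano $d$-polytope with $3d-k$ vertices.*

1. *$P$ has at least $\lceil (d-3k)/2\rceil$ direct summands $P_6$.*
2. *If $P$ has no summand $P_6$, then $d\le3k$, that is, $\rho\le 5d/3$. Equality holds if and only if $P\cong B^{\oplus k}$.*

Corollary C proves both conjectures above, and Theorem B goes beyond them. For example, Theorem B reduces the classification for $k\le4$, in all dimensions, to the known classification in dimension at most $8$ [10]. I do not prove the further conjecture [2, Conjecture 13] that $\rho\le(4d+3)/3$ for indecomposable polytopes with $d\ge3$.

### Method

We strengthen Theorem A by adding to $\rho$ an invariant $\mu\ge0$, which limits how much a bundle over the variety can be twisted. The stronger inequality allows an induction by projection along segments, pentagons and hexagons. These projections are a combinatorial form of cases of Casagrande's structure theorem [3, §2].

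When no projection is available, we count vertices from a well-chosen facet. The choice is a weighted version of Øbro's special facets [9]. The idea of optimizing jointly over a facet and a spanning set of vertices appears in He and Nill [7], building on Fujita [6]. They work modulo affine dependences within facets, whereas we work modulo relations of degree one. No classification result is used.

## 2. Heights and relations

We identify faces with their vertex sets and use three standard facts.

- Every nonzero lattice point of $P$ is a vertex.
- The facets of a direct sum are the unions of one facet from each summand.
- If $V=W\sqcup W'$ and the linear spans of $W$ and $W'$ meet only in $0$, then $P$ is the direct sum of the smooth Fano polytopes $\operatorname{conv}W$ and $\operatorname{conv}W'$. The lattice splits because $V$ generates it.

For a facet $G$, let $u_G$ be the integral linear form equal to $1$ on $G$. The *height* of $x\in N$ over $G$ is $h_G(x)=1-u_G(x)$. A vertex outside $G$ has height at least $1$, so it has a negative coordinate in the basis $G$.

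For $e\in G$, the *opposite vertex* $\operatorname{opp}(G,e)$ is the unique vertex other than $e$ that forms a facet with $G\setminus\{e\}$.

Write $[v]$ for the standard basis vectors of $\mathbb Q^V$. The space of *relations* is
$$\mathcal R(P)=\Big\{\sum_v r_v[v]\ :\ \sum_v r_vv=0\Big\}.$$
It has dimension $\rho$. The *degree* of a relation is $\sum r_v$. For a facet $G$ and a vertex $x=\sum_{e\in G}x_ee$ outside $G$, put
$$R_G(x)=[x]-\sum_{e\in G}x_e[e].$$
We call these the *basic relations*. We have $\deg R_G(x)=h_G(x)\ge1$. For fixed $G$, they form a basis of $\mathcal R(P)$.

**Definition.** The *cost* of a set $\mathcal B$ of basic relations is $\sum_{R\in\mathcal B}(\deg R-1)$. Let $\mu(P)$ be the least cost of a set of basic relations spanning $\mathcal R(P)$. The relations may come from different facets. Put
$$\varepsilon(P)=2\rho+2\mu(P)-3d .$$
Let $\mathcal D\subseteq\mathcal R(P)$ be the span of the basic relations of degree one.

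For example, $\mu(I)=1$ and $\varepsilon(I)=1$. All the results above follow from the next theorem.

**Theorem D.** *If $P$ is indecomposable and is not one of $I$, $P_6$, $B$, then $\varepsilon(P)\le0$.*

When a facet $F=\{e_1,\dots,e_d\}$ is fixed, we write
$$x=\sum_i x_ie_i,\qquad h=h_F,\qquad o_i=\operatorname{opp}(F,e_i),\qquad F_i=(F\setminus\{e_i\})\cup\{o_i\}.$$
The following facts are standard; compare [8, Lemma 5.5] and [9, Lemmas 1 and 2].

**Lemma 1.** *Let $y=o_i$.*

*(a) We have $y_i=-1$. For every $x\in N$,*
$$x=-x_iy+\sum_{j\ne i}(x_j+x_iy_j)e_j,\qquad h_{F_i}(x)=h(x)+x_ih(y).$$

*(b) If $x\ne y$ is a vertex with $x_i<0$, then*
$$R_F(x)=R_{F_i}(x)+|x_i|\,R_F(y),\qquad h(x)\ge1+|x_i|\,h(y).$$

*(c) A vertex $x$ of height one with $x_i<0$ equals $o_i$.*

*Proof.* The vectors $y$ and $e_i$ lie on opposite sides of the span of $F\setminus\{e_i\}$. Both $F$ and $F_i$ are lattice bases, so $y_i=-1$. The formulas in (a) follow by substitution.

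In (b), $x$ lies in neither $F$ nor $F_i$. The two sides of the identity are relations with the same coefficients outside $F$, so they are equal. Taking degrees gives the inequality. Part (c) follows from (b). ∎

## 3. Vertices of height one and two

We say that $P$ *contains a pentagon* if $\pm p,\pm q,p+q\in V$ for some linearly independent $p,q$. It *contains a hexagon* if $p,q$ can be chosen so that also $-p-q\in V$.

Fix any facet $F$. We use the following terms; good indices and the map $\varphi$ are adapted from [1].

- An index $i$ is *good* if $h(o_i)=1$.
- An index $i$ is *exceptional* if $-e_i\in V$ and $o_i=e_j-e_i$ for some $j$. We then write $\varphi(i)=j$. Exceptional indices are good.
- A vertex is *extra* if it has height two and is not one of $o_1,\dots,o_d$.

Let $g$ be the number of good indices. Let $\nu$ be the number of exceptional indices $i$ for which $\varphi(i)$ is not good.

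The *block* of an opposite vertex $y$ is $J_y=\{i:o_i=y\}$. The blocks partition $\{1,\dots,d\}$.

**Lemma 2.** *Suppose that $P$ contains no pentagon. Then $\varphi$ is injective on the exceptional indices, and*
$$2\,\#\{\text{vertices of height one}\}+\#\{\text{extra vertices}\}\le 2g+\nu .$$

*Proof.* Let $y$ be a vertex of height one. By Lemma 1, it is an opposite vertex, with $y_i=-1$ for $i\in J_y$ and $y_i\ge0$ otherwise. Its coordinates sum to zero. Hence $T_y=\{j:y_j>0\}$ satisfies $|T_y|\le|J_y|$.

*Step 1: each extra vertex belongs to one block* (compare [9, Lemma 5]). Let $x$ be extra and put $S(x)=\{i:x_i<0\}$. For $i\in S(x)$, Lemma 1 gives
$$x_i=-1,\qquad h(o_i)=1,\qquad h_{F_i}(x)=1 .$$
Put $y=o_i$. For $j\neq i$, the $e_j$-coordinate of $x$ in the basis $F_i$ is $x_j-y_j$. Lemma 1, applied to $F_i$, therefore shows that
$$x_j<y_j\quad\Longrightarrow\quad x=\operatorname{opp}(F_i,e_j)\ \text{ and }\ x_j-y_j=-1. \tag{1}$$

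Suppose that $j\in S(x)$ and $y'=o_j\ne y$. Then $y_j\ge0$, and (1) gives $y_j=0$ and $x=\operatorname{opp}(F_i,e_j)$. By symmetry, $y'_i=0$. So $y'$ has height one over $F_i$ and has $e_j$-coordinate $-1$ in that basis. Thus $y'=\operatorname{opp}(F_i,e_j)=x$, a contradiction.

Hence $S(x)\subseteq J_y$ for a unique vertex $y$ of height one. We say that $x$ is *attached* to $y$.

*Step 2: disjoint rectangles.* For $x$ attached to $y$, put $M(x)=\{j:x_j<y_j\}$. The coordinates of $x$ are at least $-1$ on $J_y$ and nonnegative elsewhere, so $M(x)\subseteq T_y$.

By (1), any pair $(i,j)\in S(x)\times M(x)$ determines $x$. The rectangles $S(x)\times M(x)\subseteq J_y\times T_y$ are therefore pairwise disjoint.

We have $x_j-y_j\ge1$ on $J_y\setminus S(x)$, so (1) also gives
$$-1=\sum_j(x_j-y_j)\ge |J_y|-|S(x)|-|M(x)|.$$
Both $S(x)$ and $M(x)$ are nonempty. Consequently
$$|S(x)|\,|M(x)|\ge|S(x)|+|M(x)|-1\ge|J_y|. \tag{2}$$

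*Step 3: $\varphi$ is injective.* Suppose that $\varphi(i)=\varphi(i')=j$ with $i\ne i'$. The vertex $o_{i'}=e_j-e_{i'}$ has height one over $F_i$. So $(F\setminus\{e_i,e_{i'}\})\cup\{o_i,o_{i'}\}$ is a facet.

Over this facet, both $-e_i=o_i-e_j$ and $-e_{i'}=o_{i'}-e_j$ have height one. By Lemma 1(c) both are opposite to $e_j$, a contradiction.

*Step 4: exceptional indices occupy columns.* Let $i$ be exceptional, and suppose that $j=\varphi(i)$ is good. Put $y=o_j$. We claim that

- (i) $i\in T_y$;
- (ii) $|J_y|\ge2$;
- (iii) $i\notin M(x)$ for every $x$ attached to $y$.

Since $y_j=-1$, we have $y\ne o_i$, so $y_i\ge0$. If $y_i=0$, then $y$ and $-e_i=o_i-e_j$ are distinct vertices of height one over $F_i$, both with negative $e_j$-coordinate. This contradicts Lemma 1(c) and proves (i).

If $|J_y|=1$, then (i) gives $y=e_i-e_j$. This yields a pentagon with $p=e_i$ and $q=e_j-e_i$, which proves (ii).

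For (iii), suppose that $i\in M(x)$. If $S(x)$ contains some $l\ne j$, then $x=\operatorname{opp}(F_l,e_i)$ by (1). But $e_j-e_i$ has height one over $F_l$, so $x=e_j-e_i$, contrary to $h(x)=2$. Hence $S(x)=\{j\}$, and $h(x)=2$ forces $x=-e_j$. This yields a pentagon with $p=e_j$ and $q=-e_i$, which proves (iii).

*Step 5: counting.* For $y$ of height one, let $\alpha_y$ be the number of exceptional $i$ with $\varphi(i)\in J_y$. Let $\beta_y$ be the number of extra vertices attached to $y$.

By Step 4, the rectangles of Step 2 use at most $|T_y|-\alpha_y$ columns of $J_y\times T_y$. By (2), $\beta_y|J_y|\le|J_y|(|T_y|-\alpha_y)$, so $\alpha_y+\beta_y\le|J_y|$. If $|J_y|\ge2$, this gives
$$2+\alpha_y+\beta_y\le2|J_y|.$$

If $J_y=\{i\}$, then $y=e_j-e_i$ for some $j$, and the only vertex that can be attached to $y$ is $-e_i$. If it is present, $i$ is exceptional. By (ii), there are $\nu+\sum_{|J_y|\ge2}\alpha_y$ exceptional indices. With $y$ ranging over the vertices of height one, the left side of the asserted inequality is thus at most
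$$\nu+\sum_{|J_y|=1}2+\sum_{|J_y|\ge2}(2+\alpha_y+\beta_y)\le \nu+2g. \qquad∎$$

## 4. The main estimate

**Proposition 3.** *Suppose that $P$ contains no pentagon, and that $[v]+[-v]\in\mathcal D$ whenever $\pm v\in V$. Then $\varepsilon(P)\le0$.*

*Proof.* Call $U\subseteq V$ *generating* if the vectors $[v]$, $v\in U$, span $\mathbb Q^V/\mathcal D$. For example, $V$ is generating. Put $\sigma_U=\sum_{v\in U}v$.

Choose a generating set $U$ and a facet $F$ that maximize
$$\Phi(U,F)=u_F(\sigma_V+\sigma_U).$$
Among all maximizing pairs, choose one with $|U|$ minimal. We use the notation of Section 3 for this facet.

Adding a missing vertex of $F$ to $U$ would increase $\Phi$, so $F\subseteq U$. If $x\in U\setminus F$ and $R_F(x)\in\mathcal D$, then $U\setminus\{x\}$ is still generating and $\Phi$ does not decrease. This contradicts the choice of $(U,F)$. Therefore
$$U\text{ contains no vertex of height one and no vertex }-e_i. \tag{3}$$

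*Step 1: a lower bound for the maximum.* Write $\sigma_V+\sigma_U=\sum\tau_ie_i$ with $\tau_i\in\mathbb Z$, so that $\Phi(U,F)=\sum\tau_i$. We make three comparisons.

First, Lemma 1(a) gives $\Phi(U,F_i)=\Phi(U,F)-h(o_i)\tau_i$. Hence $\tau_i\ge0$ for all $i$.

Second, let $i$ be good. Since $R_F(o_i)\in\mathcal D$, the set $U'=(U\setminus\{e_i\})\cup\{o_i\}$ is generating. We have $o_i\notin U$ by (3), and $u_{F_i}(o_i-e_i)=1$. So
$$\Phi(U',F_i)=\Phi(U,F)-\tau_i+1,$$
and hence $\tau_i\ge1$.

Third, let $i$ be exceptional and $j=\varphi(i)$. The vertex $-e_i=o_i-e_j$ has height one over $F_i$, so
$$G=(F\setminus\{e_i,e_j\})\cup\{o_i,-e_i\}$$
is a facet. Its linear form is $u_G(x)=u_F(x)-2x_i-x_j$. Both $[e_i]+[-e_i]$ and $[o_i]+[e_i]-[e_j]$ lie in $\mathcal D$, so $U''=(U\setminus\{e_i,e_j\})\cup\{o_i,-e_i\}$ is generating. Using (3), $u_G(e_i)=-1$ and $u_G(e_j)=0$, we get
$$\Phi(U'',G)=\Phi(U,F)-2\tau_i-\tau_j+3 .$$
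Hence $2\tau_i+\tau_j\ge3$. Since $\tau_i$ and $\tau_j$ are nonnegative integers, $\tau_i+\tau_j\ge2$.

The $\nu$ pairs $\{i,\varphi(i)\}$ with $\varphi(i)$ not good are disjoint by Lemma 2, and each contains exactly one good index. It follows that
$$\Phi(U,F)\ge g+\nu. \tag{4}$$

*Step 2: an upper bound for $\mu$.* Call $x\in V\setminus F$ *simple* if $x=o_i$ for every $i$ with $x_i<0$. For $x\in V\setminus F$ define
$$m(x)=\begin{cases}0&x\notin U,\\ h(x)-1&x\in U\text{ simple},\\ h(x)-2&x\in U\text{ not simple}.\end{cases}$$

Modulo $\mathcal D$, every relation is congruent to one supported on $U$. So $\mathcal R(P)$ is spanned by the basic relations of degree one, which cost nothing, together with the $R_F(x)$ for $x\in U\setminus F$.

If $x$ is not simple, choose $i$ with $x_i<0$ and $x\ne o_i$. By Lemma 1(b), we may replace $R_F(x)$ by the two relations $R_{F_i}(x)$ and $R_F(o_i)$. Their degrees sum to at most $h(x)$, so together they cost at most $h(x)-2$. Thus $\mu(P)\le\sum_x m(x)$.

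Put $\omega(x)=2$ for $x\in U$ and $\omega(x)=1$ otherwise. For $x\in V\setminus F$ define
$$c(x)=\begin{cases}2&h(x)=1,\text{ or }x\in U\text{ is simple},\\ 1&h(x)=2\text{ and }x\notin U,\\ 0&\text{otherwise}.\end{cases}$$
In every case, $2+2m(x)\le\omega(x)(h(x)-1)+c(x)$. Since $F\subseteq U$, we also have
$$\Phi(U,F)=2d-\sum_{x\in V\setminus F}\omega(x)(h(x)-1).$$
Summing over the $\rho$ vertices outside $F$ gives
$$2\rho+2\mu(P)\le 2d-\Phi(U,F)+\sum_x c(x). \tag{5}$$

*Step 3: an upper bound for $\sum c(x)$.* A vertex with $c(x)>0$ is either opposite or extra, and $c(x)\le1$ if it is extra. By Lemma 2, the vertices of height one and the extra vertices contribute at most $2g+\nu$.

It remains to consider an opposite vertex $y$ with $h(y)\ge2$. We claim that $c(y)\le|J_y|$. Otherwise $J_y=\{i\}$ and $y\in U$ is simple. Then $y_i=-1$ is the only negative coordinate of $y$, and the coordinates sum to at most $-1$. This forces $y=-e_i$, contrary to (3).

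The blocks of these vertices partition the $d-g$ indices that are not good. Hence
$$\sum_xc(x)\le(2g+\nu)+(d-g)=d+g+\nu .$$
Together with (4) and (5), this gives $2\rho+2\mu(P)\le3d$. ∎

## 5. Projections

Suppose that a hypothesis of Proposition 3 fails. We construct a subspace $L$ and a family $\mathcal E$ of faces of $P$, each of which is a basis of $L\cap N$. For $E\in\mathcal E$, let $u_E$ be the linear form on $L$ equal to $1$ on $E$.

**Segment case.** Suppose that $\pm v\in V$ and $[v]+[-v]\notin\mathcal D$. Put $L=\mathbb Rv$ and $\mathcal E=\{\{v\},\{-v\}\}$.

For every facet $G\ni v$ we have $\operatorname{opp}(G,v)=-v$. Otherwise Lemma 1(b) would write the degree-two relation $R_G(-v)=[v]+[-v]$ as a sum of two basic relations of degree one. The same holds with $v$ and $-v$ exchanged.

**Pentagon and hexagon cases.** Suppose that $\pm p,\pm q,p+q\in V$, and let $L$ be their plane. With indices modulo $6$, put
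$$(v_0,\dots,v_5)=(-q,\ p,\ p+q,\ q,\ -p,\ -p-q),$$
so that $v_{i-1}+v_{i+1}=v_i$. We are in the *hexagon case* if $v_5\in V$, and in the *pentagon case* otherwise. Let $\mathcal E$ consist of the pairs $\{v_i,v_{i+1}\}$ contained in $V$.

A facet $G$ containing $p+q$ has $u_G(p)+u_G(q)=1$, so it contains $p$ or $q$. Hence some member of $\mathcal E$ is a face.

Suppose that $v_{i-1},v_i,v_{i+1}\in V$. By Lemma 1(c), $H\sqcup\{v_{i-1},v_i\}$ is a facet if and only if $H\sqcup\{v_i,v_{i+1}\}$ is. Thus all members of $\mathcal E$ are faces, and for each such triple
$$[v_{i-1}]+[v_{i+1}]-[v_i]\quad\text{is a basic relation of degree one.} \tag{6}$$

On $z=sp+tq$, the forms $u_E$ of the four pairs within $v_0,\dots,v_4$ take the values $s-t,\ s,\ t,\ t-s$. In the hexagon case the other two take the values $-s$ and $-t$.

For a vertex in $L$ other than $v_0,\dots,v_4$, the first four values are at most $0$. So $s=t<0$, and since vertices are primitive, the vertex is $v_5$. Hence $V\cap L$ consists of five or six of the $v_i$, and the relations (6) span all relations among them.

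In particular $\mu(P_6)=0$. Also $\mu(B)=0$: add to (6) the relation $[e_1-e_3]+[e_3]-[e_1]$, which is basic of degree one for the facet $\{e_1,e_1+e_2,e_3\}$.

**Common properties.** In all three cases the following hold.

- The family $\mathcal H=\{H: E\sqcup H\text{ is a facet}\}$ does not depend on $E\in\mathcal E$.
- There are $E',E''\in\mathcal E$ with $u_{E'}+u_{E''}=0$.

For $z\in L\cap N$, put $\ell(z)=\max_{E\in\mathcal E}u_E(z)$. This is a nonnegative integer. The formulas above give
$$\ell(z)=0\iff\begin{cases}z=0&\text{in the segment and hexagon cases},\\ z\in\mathbb Z_{\le0}\,(p+q)&\text{in the pentagon case}.\end{cases} \tag{7}$$

A bar denotes the image in $N_{\mathbb R}/L$, with lattice $N/(N\cap L)$. For the rest of this section assume $L\neq N_{\mathbb R}$.

**Lemma 4.** *The image $\bar P$ is a smooth Fano polytope with facets $\bar H$, $H\in\mathcal H$. The projection maps $V\setminus L$ bijectively onto its vertices.*

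*Proof.* The sets $\bar H$ are lattice bases. Their cones cover $N_{\mathbb R}/L$, since they are the maximal cones of the star of a cone in a complete fan [5, §3.2].

For $H\in\mathcal H$, consider $u=\frac12(u_{E'\cup H}+u_{E''\cup H})$. This form vanishes on $L$, equals $1$ on $H$, and is at most $0$ on $V\setminus H$. So $\bar H$ is a facet of $\bar P$. By the covering property there are no other facets, and $\bar P$ is smooth Fano.

If $x\in V\setminus L$, then $\bar x$ is a nonzero lattice point of $\bar P$, so it is a vertex of some $\bar H$. The form $u$ shows that every vertex of $P$ with image $\bar x$ lies in $H$. The projection is injective on $H$, so $x$ is the only such vertex. ∎

We can therefore define a linear map
$$\psi:\mathcal R(\bar P)\to L,\qquad \sum_{x\in V\setminus L} r_x[\bar x]\longmapsto\sum_{x\in V\setminus L} r_xx .$$

Let $R=R_{\bar H}(\bar x)$ be a basic relation of $\bar P$, and let $E\in\mathcal E$. The basic relation $R_{E\cup H}(x)$ of $P$ has the same coefficients as $R$ outside $L$. Its degree is $\deg R-u_E(\psi(R))$. Choosing $E$ to maximize $u_E(\psi(R))$, we obtain a basic *lift* of $R$ whose degree is
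$$\deg R-\ell(\psi(R))\ \ge 1. \tag{8}$$

Write $\bar P=Z_1\oplus\dots\oplus Z_r$ with each $Z_t$ indecomposable. Choose a set $\mathcal B_t$ of basic relations of $Z_t$ that spans $\mathcal R(Z_t)$ and has cost $\mu(Z_t)$. Its members are also basic relations of $\bar P$. Put
$$\gamma_t=\sum_{R\in\mathcal B_t}\ell(\psi(R)).$$
By (8), $0\le\gamma_t\le\mu(Z_t)$.

**Lemma 5.** *Put $\varepsilon_L=1,\,0,\,2$ in the segment, pentagon and hexagon cases respectively. Then*
$$\varepsilon(P)\le\varepsilon_L+\sum_{t=1}^r\big(\varepsilon(Z_t)-2\gamma_t\big). \tag{9}$$
*If $P$ is indecomposable, then each $\mathcal B_t$ contains a relation $R$ with $\psi(R)\ne0$.*

*Proof.* Forgetting the coefficients on $V\cap L$ gives a map $\mathcal R(P)\to\mathcal R(\bar P)=\bigoplus_t\mathcal R(Z_t)$. Its kernel consists of the relations among $V\cap L$. The kernel has dimension $\rho_L$ and is spanned by basic relations of total cost $\mu_L$, with the following values.

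| case | $\dim L$ | $\rho_L$ | $\mu_L$ | $2\rho_L+2\mu_L-3\dim L$ |
|---|---|---|---|---|
| segment | 1 | 1 | 1 | 1 |
| pentagon | 2 | 3 | 0 | 0 |
| hexagon | 2 | 4 | 0 | 2 |

These relations, together with the lifts of the members of all $\mathcal B_t$, span $\mathcal R(P)$. By (8),
$$\mu(P)\le\mu_L+\sum_t(\mu(Z_t)-\gamma_t).$$
By Lemma 4, $\rho=\rho_L+\sum\rho(Z_t)$ and $d=\dim L+\sum\dim Z_t$. This proves (9).

Now suppose that $\psi$ vanishes on $\mathcal B_t$, and hence on $\mathcal R(Z_t)$. Let $W\subset V$ be the set of vertices that project to vertices of $Z_t$. The $W$-part of any relation of $P$ projects to a relation of $Z_t$. Since $\psi$ vanishes there, the $W$-part is itself a relation of $P$. So the spans of $W$ and $V\setminus W$ meet only in $0$, and $P$ is decomposable. ∎

## 6. Proofs of the theorems

**Proof of Theorem D.** We use induction on $d$. Let $P$ be indecomposable and different from $I$, $P_6$ and $B$. By Proposition 3, we may assume that one of the cases of Section 5 occurs. We use the pentagon case only if $P$ contains no hexagon.

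If $L=N_{\mathbb R}$, then $P\cong P_5$, and $\varepsilon(P)=0$ by (6). So assume $r\ge1$. By induction, each $Z_t$ is one of $I$, $P_6$, $B$, or satisfies $\varepsilon(Z_t)\le0$.

*Segment and hexagon cases.* By (7) and Lemma 5, $\gamma_t\ge1$ for all $t$. Thus $\mu(Z_t)\ge1$, which excludes $P_6$ and $B$. Each term $\varepsilon(Z_t)-2\gamma_t$ is therefore at most $-1$, and is at most $-2$ unless $Z_t\cong I$.

By (9), $\varepsilon(P)\le0$ unless we are in the hexagon case with $\bar P\cong I$. In that situation $V\setminus L=\{x,x'\}$, the set $\{p,q,x\}$ is a lattice basis, and $\ell(x+x')=\gamma_1=1$. So $x+x'$ is a vertex of the hexagon. The lattice automorphisms of the hexagon are transitive on its vertices, so $P\cong B$. This was excluded.

*Pentagon case.* Some facet $G$ contains both $-p$ and $-q$. Otherwise $u_G(-p-q)\le1$ for every facet $G$, and $-p-q$ would be a vertex. We claim that
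$$x+x'\notin\mathbb Z_{<0}\,(p+q)\qquad\text{for distinct }x,x'\in V\setminus L. \tag{10}$$
Indeed, suppose that $x+x'=-n(p+q)$ with $n\ge1$. Then $u_G(x)+u_G(x')=2n$. This forces $x,x'\in G$, and contradicts the linear independence of $G$.

Next we show that $\bar P$ contains no hexagon. Suppose that $\bar w_0,\dots,\bar w_5$ is one, in cyclic order, with $w_i\in V\setminus L$. By (6), applied to $\bar P$, each $[\bar w_{i-1}]+[\bar w_{i+1}]-[\bar w_i]$ is basic of degree one. By (8) and (7),
$$w_{i-1}+w_{i+1}-w_i=-n_i(p+q)\qquad\text{with } n_i\in\mathbb Z_{\ge0}.$$
Adding two consecutive equations gives $w_{i-1}+w_{i+2}=-(n_i+n_{i+1})(p+q)$. By (10), all $n_i$ vanish. Then the $w_i$ form a hexagon in $P$, a contradiction.

So no $Z_t$ is $P_6$ or $B$. If $Z_t\cong I$ has vertices $\bar x,\bar x'$, then $x+x'\ne0$ by Lemma 5. By (7) and (10), $\gamma_t=\ell(x+x')\ge1$. Hence every term in the sum in (9) is at most $0$. Since $\varepsilon_L=0$, we get $\varepsilon(P)\le0$. ∎

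**Proof of Theorem A.** The claim is clear for $I$. Otherwise it follows from Theorem D and $\mu\ge0$. ∎

**Proof of Theorem B.** The quantity $k(P)=3\dim P-|V|$ is additive under direct sums, with $k(P_6)=0$ and $k(B)=1$. Decompose $P$ into indecomposable summands, and let $Q$ be the sum of those other than $P_6$ and $B$. By Theorem A, each summand $Z$ of $Q$ satisfies $\dim Z\le2k(Z)$. Hence $0\le\dim Q\le2k(Q)=2(k-b)$. ∎

**Proof of Corollary C.** In the decomposition of Theorem B,
$$d-2a=3b+\dim Q\le2k+b\le3k .$$
This proves part 1 and the inequality in part 2. If $a=0$ and $d=3k$, then $b=k$ and $Q$ is a point. Conversely, $B^{\oplus k}$ has dimension $3k$ and $8k$ vertices. ∎

Theorem D also gives a bound involving the pseudo-index $\iota_X$, the least anticanonical degree of a rational curve on $X$.

**Corollary E.** *Let $X$ be a toric Fano $d$-fold whose polytope is indecomposable and is not $I$, $P_6$ or $B$. Then $\iota_X\rho_X\le3d/2$.*

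*Proof.* The number $h_F(o_i)$ is the anticanonical degree of the invariant rational curve associated with $F\cap F_i$. By Lemma 1(b), every basic relation therefore has degree at least $\iota_X$. Hence $\mu\ge(\iota_X-1)\rho_X$, and Theorem D applies. ∎

For $\iota_X=2$ this gives $\rho_X\le3d/4$ for these varieties, whereas the toric Mukai inequality of [4] gives $\rho_X\le d$.
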